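\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prob}{Problem}
\newtheorem{teo}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{remo}{Remark}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\tor}{\mathop{\rm tor}\nolimits}
\newcommand{\In}{\mathop{\rm In}\nolimits}
\newcommand{\Out}{\mathop{\rm Out}\nolimits}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}

\begin{document}
\title{Invariants of quivers and matrices: minimal generators and relations
in exponentially large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this article we prove that the numbers of generators and of defining
relations of the algebra of invariants of $n\times n$ matrices depend on the
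characteristic up to primes which are exponentially large in $n$. We begin with
the definitions and the known results.

Let $F$ be an algebraically closed field and let $G$ be one of the groups
$GL(n)$, $O(n)$, $Sp(n)$. In the last two cases we assume that
${\rm char}\,F\neq 2$, and $X^*$ denotes the adjoint of a matrix $X$ with
respect to the standard form. The group $G$ acts on $m$-tuples of $n\times n$
matrices by simultaneous conjugation. Put
$$R(F)=F[M(n)^m]^G .$$
A {\it word} is a non-empty product of the generic matrices $X_1,\ldots,X_m$
and, if $G\neq GL(n)$, of their adjoints. We write $\sigma_k$ for the $k$-th
coefficient of the characteristic polynomial.

\begin{teo}[\cite{pr,don,zub99}]\label{known}
The algebra $R(F)$ is generated by the elements $\sigma_k(w)$, where $w$ is a
word. The dimensions of its homogeneous components do not depend on $F$.
\end{teo}

The second assertion comes from the theory of good filtrations; see also the
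proof of Lemma 3.4 in \cite{zub}.

The relations between these generators also admit a description which is uniform
in the characteristic. For $GL(n)$ it was found by Razmyslov and Procesi in
characteristic zero \cite{raz,pr} and by Zubkov in general \cite{zub96}. In
\cite{zub} Zubkov extended it to mixed representations of quivers. On that basis
Lopatin treated the orthogonal and symplectic groups \cite{lopO,lopSp}.

All these presentations are infinite, and one wants to extract minimal ones from
them. Denote by $\mu_1(p)$ the number of elements in a minimal homogeneous system
of generators of $R(F)$, where $p={\rm char}\,F\geq 0$. Denote by $\mu_2(p)$ the
minimal number of homogeneous relations between these generators.

\begin{prob}
How large must $p$ be, in terms of $n$, for a minimal presentation of $R(F)$ to
have the same size as in characteristic zero?
\end{prob}

For $G=GL(n)$ the known results point to the answer $p>n$. Domokos, Kuzmin and
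Zubkov \cite{dkz} proved that the degrees of the generators are bounded
independently of $m$ exactly when $p=0$ or $p>n$. For $n\leq 3$ minimal systems of
generators are known over all fields, and only the primes $p\leq n$ are
exceptional \cite{dkz,lop3}. In every characteristic the degrees of the generators
are bounded by a polynomial in $n$ and $m$ \cite{dm}. The same division into the
cases $p\leq n$ and $p>n$ runs through the closely related theory of algebras with
the identity $x^n=0$ \cite{lopnil,dom}. We know of no earlier example with $p>n$
and $\mu_1(p)\neq\mu_1(0)$.

Our main result shows that no polynomial in $n$ answers Problem 1.

\begin{teo}\label{main}
There is an absolute constant $c>0$ with the following property. Let $G=GL(n)$ and
$m\geq 2$. Then for every prime $p$ with $5\leq p\leq 2^{cn}$ we have
$$\mu_1(p)\geq\mu_1(0)+2^{cn},\qquad \mu_2(p)\geq\mu_2(0)+2^{cn}.$$
\end{teo}

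\begin{remo}
Take any minimal system of generators in characteristic zero which consists of
polynomials with integer coefficients. By Theorem \ref{main} it fails to generate
modulo each of these primes, already for two matrices. For large $n$ almost all of
these primes exceed the degrees of all the generators. So the failure is not caused
by the denominators in Newton's formulae or in the process of linearization.
\end{remo}

The method also applies to the other classical groups and to nil algebras. Denote
by $N_{n,m}(F)$ the relatively free associative $F$-algebra without unit which has
$m$ generators and satisfies the identity $x^n=0$. It is finite dimensional (see
\cite{dom}).

\begin{teo}\label{osp}
There is an absolute constant $c>0$ such that for $G=O(n)$ or $G=Sp(n)$, for
$m\geq2$ and for every prime $p$ with $5\leq p\leq 2^{cn^{1/3}}$ we have
$$\mu_1(p)\geq\mu_1(0)+2^{cn^{1/3}},\qquad \mu_2(p)\geq\mu_2(0)+2^{cn^{1/3}}.$$
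\end{teo}

\begin{teo}\label{nil}
Let $c$ be as in Theorem \ref{main}. If $m\geq 2$ and
$5\leq {\rm char}\,F\leq 2^{cn}$, then
$\dim N_{n,m}(F)\geq\dim N_{n,m}(\CC)+2^{cn}$.
\end{teo}

The proof of Theorem \ref{main} has three steps. First we consider quivers in which
all vertices but one have dimension two, and we express the number of their
multilinear generators through the dimension of a subspace of a Clifford algebra.
Next we construct such a quiver with $O(\log p)$ arrows for which this dimension
drops modulo $p$. Finally we embed the indecomposable invariants of this quiver
into the indecomposable invariants of two matrices of size $O(\log p)$.

The model for the statement is Williamson's theorem \cite{wil} on exponentially
large exceptional primes in the representation theory of $SL(n)$, although the
proofs are unrelated. Several ingredients have classical sources. The lifting of
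permutations to a Clifford algebra is due to Schur \cite{schur}. The recognition of
a single circuit by linear algebra goes back to Cohn and Lempel \cite{cl}, and the
exchange argument in Proposition \ref{count} is of the kind used for Euler tours in
Bouchet's theory of multimatroids \cite{bou}. In the last step we evaluate
invariants at a regular nilpotent matrix, following Kostant \cite{kos}. We also use
a product of differences, modelled on the alternating functional behind Kuzmin's
lower bound for the nilpotency degree (see \cite{dom}).

Theorems \ref{osp} and \ref{nil} are proved in Section 3.

\section{Preliminaries}

From now on $p\geq5$ is a prime, $K$ is an algebraically closed field of
characteristic $p$, and $\Lambda=\ZZ_{(p)}$. We write $X=X_1$ and $Y=X_2$.

\subsection{Integral forms}

For a finitely generated $\Lambda$-module $M$ put
$$\tor(M)=\dim M\otimes K-\dim M\otimes\CC .$$
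This is the minimal number of generators of the torsion submodule $M_{tors}$.

\begin{lm}\label{tors}
If a homomorphism $M\to M'$ of finitely generated $\Lambda$-modules is injective
after tensoring with $K$, then $\tor(M')\geq\tor(M)$.
\end{lm}

Proof. Since $M_{tors}$ is a direct summand of $M$, the map
$M_{tors}\otimes K\to M'\otimes K$ is injective. It factors through
$M'_{tors}\otimes K$. The lemma is proved.

\medskip

Let ${\bf R}$ be the $\Lambda$-subalgebra of $\Lambda[M(n)^m]$ generated by all
$\sigma_k(w)$. Its homogeneous components are free modules, and
${\bf R}\otimes\CC=R(\CC)$. By Theorem \ref{known} the map ${\bf R}\otimes K\to R(K)$
is surjective, and by comparison of dimensions it is bijective. In particular
$\Lambda[M(n)^m]/{\bf R}$ is torsion free. Thus ${\bf R}$ contains every element of
$R(\CC)$ whose coefficients lie in $\Lambda$.

Denote by ${\bf R}_+$ the ideal of elements without constant term and put
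$${\bf D}={\bf R}_+/{\bf R}_+^2 .$$
We have $\dim{\bf D}\otimes K=\mu_1(p)<\infty$. Nakayama's lemma, applied in each
degree, shows that ${\bf D}$ is finitely generated.

\begin{lm}\label{mu}
We have $\mu_1(p)=\mu_1(0)+\tor({\bf D})$ and $\mu_2(p)\geq\mu_2(0)+\tor({\bf D})$.
\end{lm}

Proof. The first equality is clear. Lift a homogeneous basis of
${\bf D}/p{\bf D}$ to ${\bf R}$. We get a presentation ${\bf R}=S/I$, where $S$ is a
graded polynomial algebra over $\Lambda$ in $\mu_1(p)$ variables. Since ${\bf R}$ is
free, $I\otimes K$ and $I\otimes\CC$ are the ideals of relations over $K$ and $\CC$.

Over $K$ the system of generators is minimal, so $\dim (I/S_+I)\otimes K=\mu_2(p)$.
Over $\CC$ it contains $\tor({\bf D})$ superfluous elements. After a homogeneous
change of variables we may assume that the corresponding variables map to zero.
Hence $\dim (I/S_+I)\otimes\CC=\mu_2(0)+\tor({\bf D})$. In each degree the dimension
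over $K$ is at least the dimension over $\CC$. The lemma is proved.

\medskip

Let ${\bf N}$ be the quotient of the free $\Lambda$-algebra without unit on the
letters $x=x_1$, $y=x_2$, $x_3,\ldots,x_m$ by the ideal generated by all coefficients
of all polynomials $(\epsilon_1w_1+\ldots+\epsilon_rw_r)^n$. Here the $w_i$ are
non-empty words and the $\epsilon_i$ are central variables. Then
${\bf N}\otimes F=N_{n,m}(F)$ for $F=K,\CC$, and ${\bf N}$ is a finitely generated
module as above.

The rule $w\mapsto\tr(Y\,w(X_1,\ldots,X_m))$ defines a homomorphism of modules
$$\theta:{\bf N}\to{\bf D}.$$
Indeed, let $g=\sum\epsilon_iw_i$ and let $u,u'$ be possibly empty words. By the
Cayley--Hamilton theorem
$\tr(Yug^nu')=\sum_{k\geq1}\pm\sigma_k(g)\tr(Yug^{n-k}u')$. All coefficients of the
right hand side lie in ${\bf R}_+^2$.

\subsection{The module of circuits}

Let $Q=(V,A,i,t)$ be a quiver, where $i(a)$ is the origin and $t(a)$ is the end of an
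arrow $a$. Denote by $\In(v)$ and $\Out(v)$ the sets of arrows which end and start at
$v$. We assume that $Q$ is {\it Eulerian}, that is, it is connected and
$|\In(v)|=|\Out(v)|$ for all $v$. This common number is denoted by $j_v$.

A permutation $\sigma$ of $A$ is called {\it admissible} if $i(\sigma(a))=t(a)$ for
all $a$. Such a permutation is a collection of bijections $\In(v)\to\Out(v)$, $v\in V$.
A {\it circuit} is an admissible permutation which consists of one cycle. A
{\it $v$-line} is the set of all admissible permutations with prescribed values outside
$\In(v)$.

Cut a circuit at its passages through $v$. We obtain $j_v$ closed paths, and the
circuits of the same $v$-line correspond to the cyclic orders on these paths. Thus a
$v$-line contains either no circuits or exactly $(j_v-1)!$ of them.

Suppose that all $j_v\geq2$. Define $M(Q)$ as the $\Lambda$-module generated by the
circuits, with the following relations: the sum of the circuits in any line is zero.
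All circuits have the same sign. So a linear form on $M(Q)\otimes F$ is the same as a
function $f$ on the permutations of $A$ which vanishes outside the set of circuits and
satisfies
\begin{equation}\label{line}
\sum_{\sigma\in{\cal L}}\sgn(\sigma)f(\sigma)=0\quad\mbox{for every line }{\cal L}.
\end{equation}

We need the following case of the fundamental theorems of De Concini and Procesi.

\begin{lm}[\cite{dp}]\label{dp}
In any characteristic, the multilinear $GL(d)$-invariants of $j$ covectors $\xi_a$ and
$j$ vectors $u_a$ are spanned by the products $\prod_a\xi_a(u_{\tau(a)})$,
$\tau\in S_j$. If $d=j-1$, then the only linear relation between these products, up to
a scalar, has the coefficients $\sgn(\tau)$.
\end{lm}

\subsection{Clifford algebras}

Let $W=\{1,\ldots,j\}$ and ${\rm char}\,F\neq2$. Denote by $C_F$ the algebra generated
by pairwise anticommuting elements $c_w$, $w\in W$, with $c_w^2=1$. Linear combinations
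of the $c_w$ are called {\it vectors}. The algebra $C_F$ is filtered by degree, and the
associated graded algebra is the exterior algebra of the space of vectors. Let
$\ell:C_F\to F$ be the coefficient of $c_1c_2\ldots c_{j-1}$ in the basis of increasing
monomials.

To a {\it root} $c_a-c_b$, $a\neq b$, we attach the transposition $(a\,b)$. For each
$\pi\in S_j$ fix a shortest factorization into transpositions, and let $\gamma_\pi$ be a
corresponding product of roots.

\begin{lm}\label{cliff}
\begin{enumerate}
\item Let $\gamma$ be a product of roots and let $\pi$ be the product of the attached
transpositions. Then $\gamma=\pm2^k\gamma_\pi$ for some $k\geq0$. Moreover,
$\ell(\gamma)\neq0$ iff $\pi$ is a cycle of length $j$.
\item If $g\neq0$ lies in the subalgebra generated by the roots, then
$\ell(\gamma_\pi g)\neq0$ for some $\pi$.
\end{enumerate}
\end{lm}

Proof. It suffices to prove the equality $\gamma=\pm2^k\gamma_\pi$ over $\QQ$. For a root
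$r$ the map $u\mapsto-rur^{-1}$ acts on vectors as the attached transposition. So
$\gamma\gamma_\pi^{-1}$ is even and commutes with all vectors, hence it is a scalar.
Multiplying it by its reversal and using $r^2=2$, we see that its square is a power of
$4$.

If $\pi$ is not a cycle of length $j$, then $\gamma_\pi$ has degree less than $j-1$ and
$\ell(\gamma_\pi)=0$. Otherwise its $j-1$ transpositions are the edges of a tree on $W$.
Then $\ell(\gamma_\pi)$ is a maximal minor of the incidence matrix of this tree, which is
$\pm1$.

For the second assertion put $r_w=c_w-c_j$, $w<j$. The subalgebra generated by the roots
is spanned by the increasing products $r_I$, $I\subseteq\{1,\ldots,j-1\}$. Choose a set $I$
of maximal cardinality such that $r_I$ occurs in $g$, and let $\bar I$ be its complement.
If $|J|\leq|I|$, then $\ell(r_{\bar I}r_J)$ equals $\pm1$ for $J=I$ and $0$ otherwise. Thus
$\ell(r_{\bar I}g)\neq0$, and $r_{\bar I}$ is a multiple of some $\gamma_\pi$. The lemma is
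proved.

\medskip

For an ordered triple $T=(a,b,d)$ of distinct elements of $W$ put
$$\beta_T=c_ac_b+c_bc_d+c_dc_a,\qquad
\rho_T=\tfrac12(c_a-c_b)(c_b-c_d)=\tfrac12(\beta_T-1).$$
The three summands of $\beta_T$ anticommute and have square $-1$. Hence $\beta_T^2=-3$ and
\begin{equation}\label{cube}
1+\rho_T+\rho_T^2=0 .
\end{equation}
The permutation attached to $\rho_T$ is the 3-cycle $\tau_T=(a\,b)(b\,d)$.

Let $F=K$ or $\CC$ and let $\omega\in F$ be a primitive cube root of unity. Put
$$u_T=c_a+\omega c_b+\omega^2c_d,\qquad \bar u_T=c_a+\omega^2c_b+\omega c_d .$$
Direct multiplication gives
\begin{equation}\label{idem}
u_T^2=\bar u_T^2=0,\qquad u_T\bar u_T+\bar u_Tu_T=6,\qquad
u_T\bar u_T=3+(\omega^2-\omega)\beta_T .
\end{equation}
Therefore the two dimensional algebra $F[\rho_T]$ is spanned by the orthogonal idempotents
$u_T\bar u_T/6$ and $\bar u_Tu_T/6$.

\section{Proof of the main theorem}

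\subsection{Networks}

A {\it network} is a set $W=\{1,\ldots,j\}$ of {\it wires} together with a sequence
$T_1,\ldots,T_l$ of ordered triples of distinct wires. Its quiver has the vertices
$1,\ldots,l,\infty$. Each wire contributes a closed path to the quiver. This path starts at
$\infty$, visits in increasing order all $v$ such that $T_v$ contains the wire, and returns
to $\infty$. A wire which lies in no triple contributes a loop. The quiver is Eulerian, it
has $3l+j$ arrows, and $j_1=\ldots=j_l=3$, $j_\infty=j$.

Denote by $L_F\subseteq C_F$ the span of the elements
$$\rho^\nu=\rho_{T_l}^{\nu_l}\ldots\rho_{T_1}^{\nu_1},\qquad\nu\in(\ZZ/3)^l .$$
The number $\delta=\dim L_\CC-\dim L_K$ is called the {\it defect} of the network.

\begin{pr}\label{count}
If $Q$ is the quiver of a network of defect $\delta$, then $\tor(M(Q))\geq\delta$.
\end{pr}

Proof. An admissible permutation consists of a permutation $\tau_v$ of the three wires at
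each vertex $v\leq l$ and a permutation $\pi\in S_j$ at $\infty$. Every closed path goes
through $\infty$. So we have a circuit iff $\pi\tau_l\ldots\tau_1$ is a cycle of length $j$.

The signs of all $\tau_v$ are constant on the circuits of a line. Hence the circuits with all
$\tau_v$ even generate a direct summand $M_0$ of $M(Q)$. We write these circuits as pairs
$(\nu,\pi)$, where $\tau_v=\tau_{T_v}^{\nu_v}$. Let $\Omega$ be the set of these pairs and let
$\Pi$ be the set of all $\pi$ which occur in them.

Let $v\leq l$. The $v$-line through an element of $\Omega$ contains exactly one other circuit,
which also lies in $\Omega$. The passage to it will be called a {\it move} at $v$. Any two
elements $(\nu,\pi)$ and $(\nu',\pi)$ of $\Omega$ are connected by moves. Indeed, for each of
them the $v$-th coordinate takes two values, one before and one after the move at $v$. Two
subsets of cardinality two in $\ZZ/3$ intersect. So we can make the $v$-th coordinates equal
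without changing the others, and we do this for $v=1,\ldots,l$ in turn.

Now let $F=K$ or $\CC$ and put
$$\eta(\nu,\pi)=\ell(\gamma_\pi\rho^\nu)\in F .$$
By Lemma \ref{cliff} we have $\eta(\nu,\pi)\neq0$ iff $(\nu,\pi)\in\Omega$. By (\ref{cube}) the
sum of $\eta$ over the three values of $\nu_v$ is zero. Hence every move changes the sign of
$\eta$.

A function $f$ on $\Omega$ satisfies the relations at the vertices $1,\ldots,l$ iff every move
changes its sign. By the connectivity proved above, this means that
$f(\nu,\pi)=\eta(\nu,\pi)\varphi(\pi)$ for some function $\varphi$ on $\Pi$. The relations at
$\infty$ become $\sum_\pi\eta(\nu,\pi)\varphi(\pi)=0$ for all $\nu$. By the second part of Lemma
\ref{cliff} the matrix $(\eta(\nu,\pi))$ has rank $\dim L_F$. Thus
$$\dim M_0\otimes F=|\Pi|-\dim L_F ,$$
and $\tor(M_0)=\delta$. The proposition is proved.

\subsection{A network which detects a given prime}

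\begin{pr}\label{core}
There is an absolute constant $C$ such that for every prime $p\geq5$ there is a network of
positive defect with at most $C\log_2p$ wires and at most $C\log_2p$ triples.
\end{pr}

We first encode $p$ in a short system of linear equations. Reading the binary digits of $p$ from
the left, we obtain integers $k_0=0,k_1,\ldots,k_r=p$ with $k_{h+1}\in\{2k_h,2k_h+1\}$ and
$r\leq1+\log_2p$. Let ${\cal E}$ be the list of the $6r$ pairs
$$\pm(k,k),\qquad\pm(k+1,k+1),\qquad(\pm(2k+1),1),\qquad k=k_0,\ldots,k_{r-1}.$$

\begin{lm}\label{par}
Let $g:\ZZ\to\CC$ be a function of period $p$ such that $g(0)=0$ and
\begin{equation}\label{parall}
g(a+b)+g(a-b)=g(b)+g(-b)+2g(a)\quad\mbox{for all }(a,b)\in{\cal E}.
\end{equation}
Then $g$ vanishes at all the arguments which occur in {\rm (\ref{parall})}.
\end{lm}

Proof. Choose a polynomial $g_0(s)=\lambda_1s+\lambda_2s^2$ with $g_0(\pm1)=g(\pm1)$. It
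satisfies (\ref{parall}), and so does $g_1=g-g_0$. Also $g_1(0)=g_1(\pm1)=0$.

Suppose that $g_1$ vanishes at $\pm k$ and $\pm(k+1)$, where $k=k_h$, $h<r$. The first four pairs
show that it vanishes at $\pm2k$ and $\pm(2k+2)$. Then the last two show that it vanishes at
$\pm(2k+1)$. By induction $g_1$ vanishes at all the arguments, including $\pm p$. Hence
$g_0(\pm p)=g(\pm p)=0$ and $g_0=0$. The lemma is proved.

\medskip

Now we construct the wires. They are partitioned into {\it blocks} of size one or four. They are
also partitioned into {\it columns}. A column is an ordered triple $o=(o(0),o(1),o(2))$ which
carries an {\it input label} and an {\it output label} from $\FF_p$. The wire $o(h)$ inherits these
labels and is said to have {\it phase} $h$.

For each $(a,b)\in{\cal E}$ take four columns $o_1,o_2,o_3,o_4$ with
\begin{equation}\label{labels}
\mbox{input labels }(a+b,\,a-b,\,0,\,0),\qquad\mbox{output labels }(b,\,-b,\,a,\,a),
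\end{equation}
reduced modulo $p$. The three sets $\{o_1(h),o_2(h),o_3(h),o_4(h)\}$ are blocks. All the other
wires will form blocks of size one. For each non-zero $s\in\FF_p$ which occurs as a label, take one
more column with both labels $s$. The columns constructed so far are called {\it basic}.

Next we define two families of triples, ${\cal T}^-$ and ${\cal T}^+$. Fix a non-zero label $s$ and
let $o_1,\ldots,o_d$ be all the basic columns with input label $s$. Add new columns
$w_1,\ldots,w_{d-1}$ with both labels $s$ and put them into ${\cal T}^+$. Put into ${\cal T}^-$ the
triples
$$(o_k(0),o_{k+1}(1),w_k(2)),\ 1\leq k<d,\qquad (w_k(0),w_{k-1}(1),o_k(2)),\ 1\leq k\leq d,$$
where $w_d(0)$ means $o_d(0)$ and $w_0(1)$ means $o_1(1)$. Repeat this construction for the basic
columns with output label $s$, using further new columns and interchanging ${\cal T}^-$ and
${\cal T}^+$. All the triples $T$ obtained from $s$ receive the label $s_T=s$.

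The following properties are immediate from the construction.
\begin{itemize}
\item[(A)] A wire of phase $h$ with input label $s\neq0$ lies in exactly one triple of ${\cal T}^-$.
It occupies the position $h$ there, and the triple has label $s$. A wire with input label $0$ lies in
no triple of ${\cal T}^-$. The same holds for the output labels and ${\cal T}^+$.
\item[(B)] Join two triples if they share a wire which forms a block of size one. Then all triples
with a given label lie in one connected component.
\end{itemize}
For (B) observe that $w_k$ is joined to the $k$-th triple of the first kind and to the $k$-th and
$(k+1)$-st triples of the second kind. The input and output constructions are joined through the
additional basic column with both labels $s$.

Our network consists of the triples of ${\cal T}^-$, then the two triples $(1,2,3)$ and $(2,3,4)$ in
each block of size four, and then the triples of ${\cal T}^+$. Here the wires of a block are numbered as
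in (\ref{labels}). The numbers of wires and triples are $O(\log p)$.

\medskip

Proof of Proposition \ref{core}. Let $F=K$ or $\CC$. Denote by $D_F^\pm$ the algebra generated by the
$\rho_T$, $T\in{\cal T}^\pm$. The triples of one family are disjoint. So $D_F^\pm$ is commutative, and
by (\ref{idem}) it is spanned by orthogonal idempotents $\varepsilon^\pm$. They are the products over
$T\in{\cal T}^\pm$ of one of the two factors $u_T\bar u_T/6$, $\bar u_Tu_T/6$.

For a block of size four consider the three dimensional space of vectors which are supported on this
block and have zero sum of coordinates. Its even Clifford algebra has dimension four. Let $B_F$ be the
product of these commuting algebras over all such blocks. Then
$$L_F\subseteq D_F^+B_FD_F^-=\bigoplus_{\varepsilon^+,\,\varepsilon^-}\varepsilon^+B_F\,\varepsilon^- .$$
For $F=\CC$ the inclusion is an equality. Indeed, over the real numbers the algebra of a block is the
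algebra of quaternions. The elements $\beta=\beta_{(1,2,3)}$ and $\beta'=\beta_{(2,3,4)}$ are
non-proportional pure quaternions, so $1,\beta,\beta',\beta'\beta$ is a basis.

The algebra $B_F$ has a basis which consists of products of roots and does not depend on $F$. Each map
$g\mapsto\varepsilon^+g\varepsilon^-$ on $B_F$ is therefore given by one matrix over $\ZZ[\omega,1/6]$.
Its rank over $K$ does not exceed its rank over $\CC$. It remains to find one pair of idempotents for
which the rank drops. We take
$$\varepsilon^+=\prod_{T\in{\cal T}^+}\bar u_Tu_T/6,\qquad
\varepsilon^-=\prod_{T\in{\cal T}^-}u_T\bar u_T/6 ,$$
and put $U^\pm=\prod_{T\in{\cal T}^\pm}u_T$. By (\ref{idem}) the elements $\varepsilon^+$ and $U^+$ generate
the same left ideal, and $\varepsilon^-$ and $U^-$ generate the same right ideal. So it suffices to prove
that the map
$$B_F\to C_F,\qquad g\mapsto U^+gU^- ,$$
is injective for $F=\CC$ and is not injective for $F=K$.

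Let $F=\CC$. Denote by $Z$ the space of vectors whose coordinates have zero sum on each block. We claim
that the vectors $u_T$, $T\in{\cal T}^-\sqcup{\cal T}^+$, are linearly independent modulo $Z$. Suppose
that
$$\sum_{T\in{\cal T}^-}\lambda_Tu_T-\sum_{T\in{\cal T}^+}\lambda_Tu_T\in Z .$$
By (A) and (B), the blocks of size one show that $\lambda_T$ is a function of $s_T$. Extend this function
by zero to all of $\FF_p$. The blocks of size four now give the equations (\ref{parall}). By Lemma
\ref{par} all $\lambda_T$ vanish, as claimed.

The leading term $\bar g$ of a non-zero element $g\in B_\CC$ lies in the exterior algebra of $Z$. By the
claim $U^+\wedge\bar g\wedge U^-\neq0$. Hence $U^+gU^-\neq0$.

Let $F=K$. Consider the non-zero vectors $u^\pm=\sum_{T\in{\cal T}^\pm}s_Tu_T$. By (A), the coordinate of
$u^-$ at a wire of phase $h$ is $\omega^h$ times the input label. The coordinate of $u^+$ is $\omega^h$
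times the output label. Let $g\in B_K$ be the product of the elements
$$(c_3-c_4)(c_1+c_2-c_3-c_4)$$
over all blocks of size four. It is invertible. Conjugation by $g$ fixes the coordinates in the blocks of
size one. On a block of size four it acts as the reflection in $(1,1,-1,-1)$ followed by the transposition
of the last two coordinates. This map takes $(a+b,a-b,0,0)$ to $(b,-b,a,a)$. Thus $gu^-=u^+g$.

The vectors $u_T$ of one family anticommute and have square zero. Therefore $(u^+)^2=0$, $U^+\in C_Ku^+$
and $U^-\in u^-C_K$. Since $u^+gu^-=(u^+)^2g=0$, we obtain $U^+gU^-=0$. The proposition is proved.

\begin{lm}\label{pad}
Adding a wire which lies in no triple does not change the defect. Adding a triple on three new wires doubles
it.
\end{lm}

Proof. In the first case $L_F$ does not change. In the second it is replaced by a space isomorphic to
$F[\rho_T]\otimes L_F$. The lemma is proved.

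\subsection{From quivers to two matrices}

Let $Q$ be an Eulerian quiver with arrow set $A=\{1,\ldots,q\}$, and suppose that $3\leq j_v\leq n$ for all
$v$. Introduce commuting variables $z_a$, $a\in A$. Let $h_v$ be the sum of all monomials of degree $n+1-j_v$
in the variables $z_a$, $a\in\In(v)$, and let $H=\prod_vh_v$. We encode the arrows by the words
$$y_a=yx^{b_a}y,\qquad b_a=\lfloor n/2\rfloor+q-a .$$
For a circuit $\sigma$ and a monomial $z^e=\prod z_a^{e_a}$ define the word $w_\sigma(z^e)$ by
\begin{equation}\label{word}
y\,w_\sigma(z^e)=y_1x^{e_1}\,y_{\sigma(1)}x^{e_{\sigma(1)}}\ldots
y_{\sigma^{q-1}(1)}x^{e_{\sigma^{q-1}(1)}} .
\end{equation}
Extend $w_\sigma$ linearly to all polynomials.

\begin{lm}\label{iota}
The rule $\sigma\mapsto w_\sigma(H)$ defines a homomorphism $\iota:M(Q)\to{\bf N}$.
\end{lm}

Proof. Fix a $v$-line which contains a circuit, and fix a monomial of $\prod_{v'\neq v}h_{v'}$. Put $j=j_v$.
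Read the right hand side of (\ref{word}) cyclically and remove the factors $x^{e_a}$, $a\in\In(v)$. There
remain $j$ non-empty words $w_1,\ldots,w_j$, which are the same for all circuits of the line. We may assume
that $w_1=uyu'$, where the displayed $y$ is the first letter of (\ref{word}).

Sum over the circuits of the line and over the monomials of $h_v$. This amounts to arranging
$w_2,\ldots,w_j$ and $n+1-j$ letters $x$ in all possible orders. The result is $u'gu$, where $g$ is the
coefficient of $\epsilon_1^{n+1-j}\epsilon_2\ldots\epsilon_j$ in
$(\epsilon_1x+\epsilon_2w_2+\ldots+\epsilon_jw_j)^n$. It is zero in ${\bf N}$. The lemma is proved.

\begin{pr}\label{transfer}
Let $G=GL(n)$ and $n\geq6q$. Order the vertices of $Q$ linearly and put $r_v=j_v\sum_{v'>v}j_{v'}$. Suppose
that for every $v$ there is an integer $k_v$ such that
\begin{equation}\label{kv}
(j_v-1)k_v\leq n,\qquad j_vk_v\geq n+1+r_v .
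\end{equation}
Then $\theta\iota:M(Q)\to{\bf D}$ is injective after tensoring with $K$.
\end{pr}

Proof. Let $f$ be a linear form on $M(Q)\otimes K$, regarded as a function satisfying (\ref{line}). It
suffices to construct a linear form $\Psi$ on $R(K)_+$ which vanishes on $R(K)_+^2$ and takes the value
$f(\sigma)$ at $\theta\iota(\sigma)$ for every circuit $\sigma$. Setting $X_3=\ldots=X_m=0$, we may assume
that $m=2$.

Subdivide each arrow $a$ by a new vertex $[a]$. Denote its first half by $a'$ and keep the name $a$ for its
second half. We get a quiver $\tilde Q$ with arrow set $\tilde A=A'\sqcup A$. It has the same admissible
permutations and circuits as $Q$. We regard $f$ as a function on all permutations of $\tilde A$ which
vanishes outside the set of circuits. The new vertices are placed first in the order, with
$[1]<\ldots<[q]$. Put
$$k_{[a]}=b_a+(2q-a)+1 .$$
Then $k_{[a]}\leq n/2+3q\leq n$.

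Take a variable $z_\alpha$ and a generic matrix $Y_\alpha$ for each $\alpha\in\tilde A$. For a polynomial
$\varphi$ in these variables denote by $\langle\varphi\rangle$ the coefficient of
$\prod_\alpha z_\alpha^{k_{t(\alpha)}-1}$ in $\varphi$. For any permutation $\sigma$ of $\tilde A$ put
$$T_\sigma(z^e)=\prod_{(\alpha\,\beta\,\ldots)}\tr(Y_\alpha X^{e_\alpha}Y_\beta X^{e_\beta}\ldots),$$
where the product is over the cycles of $\sigma$. Extend $T_\sigma$ linearly.

Let $E=K^n$. For fixed $X$ we regard $T_\sigma(\varphi)$ as a linear form on
$(E\otimes E^*)^{\otimes\tilde A}$. If $Y_\alpha=u_\alpha\otimes\xi_\alpha$, then
\begin{equation}\label{contr}
T_\sigma(z^e)=\prod_\alpha\xi_\alpha(X^{e_\alpha}u_{\sigma(\alpha)}).
\end{equation}
Let $X_0$ be the nilpotent Jordan block of size $n$.

\medskip

$({\bf i})$ {\it There is a tensor $\Phi\in(E\otimes E^*)^{\otimes\tilde A}$ such that
$T_\sigma(\varphi)(X_0;\Phi)=f(\sigma)\langle\varphi\rangle$ for all admissible $\sigma$ and all $\varphi$.}

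For a vertex $v$ of $\tilde Q$ put $E_v=(E^*)^{\otimes\In(v)}\otimes E^{\otimes\Out(v)}$. Then
$(E\otimes E^*)^{\otimes\tilde A}=\bigotimes_vE_v$. Let $P_v$ be the space with the basis $z^e\tau$, where $z^e$
is a monomial in the $z_\alpha$, $\alpha\in\In(v)$, and $\tau:\In(v)\to\Out(v)$ is a bijection. Define
$$\kappa_v^X:P_v\to E_v^*,\qquad
z^e\tau\mapsto\prod_{\alpha\in\In(v)}\xi_\alpha(X^{e_\alpha}u_{\tau(\alpha)}).$$
For admissible $\sigma$ the form $T_\sigma(\varphi)$ is the image of $\varphi\sigma\in\bigotimes_vP_v$ under
$\bigotimes_v\kappa_v^X$. So we have to check that the linear form
$\varphi\sigma\mapsto f(\sigma)\langle\varphi\rangle$ vanishes on
$\ker\kappa_v^{X_0}\otimes\bigotimes_{v'\neq v}P_{v'}$ for every $v$.

Let $g\in\ker\kappa_v^{X_0}$. The map $X\mapsto\kappa_v^X(g)$ is polynomial and $GL(n)$-equivariant, and the
conjugacy class of $X_0$ is dense in the set of nilpotent matrices. Hence $\kappa_v^X(g)=0$ for every nilpotent
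matrix $X$ of size $n$. Restricting to direct summands, we get the same for every nilpotent matrix of size at
most $n$.

Put $k=k_v$. Put $d=j_v-1$ if $v$ is an old vertex and $d=1$ if it is a new one. Then $dk\leq n$. Let $J$ be the
nilpotent Jordan block of size $k$. Choose a vector $u$ and a covector $\xi$ such that $\xi(J^eu)$ is $1$ for
$e=k-1$ and $0$ otherwise. On $K^d\otimes K^k$ take
$$X=1\otimes J,\qquad u_\beta=\hat u_\beta\otimes u,\qquad\xi_\alpha=\hat\xi_\alpha\otimes\xi .$$
Denote by $g_\tau$ the coefficient of $(\prod_\alpha z_\alpha^{k-1})\tau$ in $g$. We obtain
$$\sum_\tau g_\tau\prod_{\alpha\in\In(v)}\hat\xi_\alpha(\hat u_{\tau(\alpha)})=0$$
for all vectors $\hat u_\beta$ and covectors $\hat\xi_\alpha$ of $K^d$. For a new vertex this says that the only
coefficient $g_\tau$ is zero. For an old vertex Lemma \ref{dp} says that $g_\tau$ is proportional to the sign of
$\tau$. In both cases the required vanishing follows, in the second case by (\ref{line}).

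\medskip

$({\bf ii})$ {\it Elimination of the non-admissible permutations.}

Let $z_\alpha$ act on $(E\otimes E^*)^{\otimes\tilde A}$ by $\xi_\alpha\mapsto\xi_\alpha X_0$, and let a further
variable $s_\beta$ act by $u_\beta\mapsto X_0u_\beta$. These operators commute. For each old vertex $v$ choose an
arrow $a(v)\in\In(v)$ and put $d_v=j_vk_v-n-1$. By (\ref{kv}) we have $r_v\leq d_v\leq k_v-1$. Define
$$\Theta=\prod_{t(\alpha)<i(\beta)}(z_\alpha-s_\beta)\prod_{v\in V}z_{a(v)}^{d_v-r_v},\qquad
\Theta_0=\prod_{t(\alpha)<t(\beta)}(z_\alpha-z_\beta)\prod_{v\in V}z_{a(v)}^{d_v-r_v}.$$
By (\ref{contr}), applying $\Theta$ to $\Phi$ has the same effect on $T_\sigma(\varphi)(X_0;\Phi)$ as multiplying
$\varphi$ by the polynomial obtained from $\Theta$ by the substitution $s_{\sigma(\alpha)}=z_\alpha$.

If $\sigma$ is admissible, this polynomial is $\Theta_0$. Suppose that $\sigma$ is not admissible. The families
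$(t(\alpha))_\alpha$ and $(i(\sigma(\alpha)))_\alpha$ are different, but they are rearrangements of each other
because $\tilde Q$ is Eulerian. So $t(\alpha)<i(\sigma(\alpha))$ for some $\alpha$, and the polynomial is zero. Thus
for all permutations $\sigma$ of $\tilde A$ we have
\begin{equation}\label{value}
T_\sigma(\varphi)(X_0;\Theta\Phi)=f(\sigma)\langle\Theta_0\varphi\rangle .
\end{equation}

\medskip

$({\bf iii})$ {\it The form $\Psi$.}

For $g\in R(K)$ let $g^{lin}$ be the component of $g(X,\sum_\alpha Y_\alpha)$ which has degree one in each
$Y_\alpha$. Put
$$\Psi(g)=g^{lin}(X_0;\Theta\Phi).$$
Let $g$ be a product of two invariants without constant terms. Apply Theorem \ref{known} to the matrices $X$ and
$Y_\alpha$. It shows that $g^{lin}$ is a sum of products $g_0(X)T_\sigma(z^e)$, where $g_0$ is an invariant of $X$,
and in each product either $g_0$ has no constant term or $\sigma$ has at least two cycles. In the first case
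$g_0(X_0)=0$. In the second case $f(\sigma)=0$. By (\ref{value}) the form $\Psi$ vanishes on $R(K)_+^2$.

\medskip

$({\bf iv})$ {\it The value of $\Psi$ at $\theta\iota(\sigma)$.}

Let $\sigma$ be a circuit and let $\varphi=H\prod_az_{a'}^{b_a}$. The invariant $\tr(Yw_\sigma(H))$ is obtained from
$T_\sigma(\varphi)$ by putting all $Y_\alpha$ equal to $Y$. Hence
$$\Psi(\theta\iota(\sigma))=\sum_{\pi}f(\pi\sigma\pi^{-1})\langle\Theta_0\,\pi(\varphi)\rangle ,$$
where $\pi$ runs over all permutations of $\tilde A$ and acts by renaming the variables. We show that only $\pi=1$
contributes.

Consider a non-zero summand. Then $\pi\sigma\pi^{-1}$ is a circuit. The arrows of $A'$ and $A$ alternate in every
circuit, so $\pi$ either preserves these two sets or interchanges them. In the second case $\pi(\varphi)$ is
divisible by $z_1^{b_a}$ for some $a$. But $b_a\geq\lfloor n/2\rfloor\geq k_{t(1)}$, so the summand is zero.
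Therefore $\pi$ preserves $A'$.

Regard our polynomials as polynomials in $z_{1'},\ldots,z_{q'}$, with the lexicographic order in which
$z_{1'}>\ldots>z_{q'}$. The leading term of $\Theta_0$ is $\Theta_1\prod_az_{a'}^{2q-a}$, where
$$\Theta_1=\prod_{a,b\in A,\ t(a)<t(b)}(z_a-z_b)\prod_{v\in V}z_{a(v)}^{d_v-r_v}.$$
Since $b_1>\ldots>b_q$, the monomial $\prod_az_{a'}^{b_a}$ is greater than all its other rearrangements. Recall that
$k_{[a]}-1=b_a+(2q-a)$. So the monomial $\prod_az_{a'}^{k_{[a]}-1}$ occurs in $\Theta_0\pi(\varphi)$ only if $\pi$
fixes $A'$ pointwise. The arrow $a$ follows $a'$ in every circuit, so in that case $\pi=1$.

We have proved that $\Psi(\theta\iota(\sigma))=\lambda f(\sigma)$, where $\lambda$ is the coefficient of
$\prod_{a\in A}z_a^{k_{t(a)}-1}$ in $H\Theta_1$. Since $j_v(k_v-1)-\deg h_v=d_v$, a monomial of $\Theta_1$ can
contribute to $\lambda$ only if, for every $v$, it has degree $d_v$ in the variables $z_a$, $a\in\In(v)$. As
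$d_v\leq k_v-1$, every such monomial is completed to the required one by exactly one monomial of $H$.

Thus $\lambda$ can be computed by replacing each $z_a$ in $\Theta_1$ by a variable $\zeta_{t(a)}$. It is the
coefficient of $\prod_v\zeta_v^{r_v}$ in $\prod_{v<v'}(\zeta_v-\zeta_{v'})^{j_vj_{v'}}$. This is the leading
coefficient, so $\lambda=1$. The proposition is proved.

\subsection{Completion of the proof}

We may assume that $C\geq2$ in Proposition \ref{core}. Put $c=1/(100C)$ and let $5\leq p\leq2^{cn}$. Then
$n\geq400$, and there is a network of positive defect with at most $n/100$ wires and at most $n/100$ triples.

Add $\lfloor n/100\rfloor$ triples on new wires. Then add wires which lie in no triple until the number of wires is
$j=\lfloor n/20\rfloor+1$. By Lemma \ref{pad} the defect of the new network is at least
$2^{\lfloor n/100\rfloor}\geq2^{cn}$. Its quiver $Q$ has $q\leq3n/50+n/20+1$ arrows, so $n\geq6q+5$.

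Order the vertices so that $\infty$ is the last. Then $r_\infty=0$, and $k_\infty=20$ satisfies (\ref{kv}). For the
other vertices we have $j_v=3$ and $r_v\leq3q$, so $k_v=\lfloor n/2\rfloor$ satisfies (\ref{kv}). By Proposition
\ref{transfer}, Lemma \ref{tors} and Proposition \ref{count},
$$\tor({\bf D})\geq\tor(M(Q))\geq2^{cn}.$$
It remains to apply Lemma \ref{mu}. Theorem \ref{main} is proved.

\section{Applications}

We start with nil algebras. Let $Q$ be the quiver from the end of Section 2. The composition
$M(Q)\to{\bf N}\to{\bf D}$ is injective after tensoring with $K$, hence so is $\iota:M(Q)\to{\bf N}$. By Lemma
\ref{tors},
$$\dim N_{n,m}(K)-\dim N_{n,m}(\CC)=\tor({\bf N})\geq\tor(M(Q))\geq2^{cn}.$$
This proves Theorem \ref{nil}.

Next consider the algebras $J(Q,{\bf d})$ of invariants of representations of quivers. They are the simplest of the
algebras studied in \cite{zub}.

\begin{pr}
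For every prime $p\geq5$ there are a quiver $Q$ and a dimension vector ${\bf d}$ with the following properties. The
number of arrows and the sum $\sum_vd_v$ are $O(\log p)$, and all coordinates of ${\bf d}$ but one are equal to $2$.
The algebra $J(Q,{\bf d})$ needs more generators of multidegree $(1,\ldots,1)$ in characteristic $p$ than in
characteristic zero.
\end{pr}

Proof. Take the quiver of the network from Proposition \ref{core} and put $d_v=j_v-1$. By Lemma \ref{dp} the
component of $J(Q,{\bf d})$ of multidegree $(1,\ldots,1)$ is spanned by the products of traces which correspond to
the admissible permutations. The relations between them are spanned by the alternating sums over the lines. The
decomposable part is spanned by the permutations with at least two cycles. So the quotient by it is $M(Q)\otimes F$,
and we can apply Proposition \ref{count}. The proposition is proved.

\medskip

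Finally we turn to the orthogonal and symplectic groups. The maps $\iota$ and $\theta$ are defined for them as before.

\begin{pr}\label{transfer2}
Let $G=O(n)$ or $G=Sp(n)$. Let $Q$ be an Eulerian quiver with $q$ arrows and with all $j_v\geq3$. If $n\geq2q^3$, then
$\theta\iota:M(Q)\to{\bf D}$ is injective after tensoring with $K$.
\end{pr}

Proof. We follow the proof of Proposition \ref{transfer} with new parameters:
$$r_v=2j_v\sum_{v'>v}j_{v'}+\binom{j_v}{2},\qquad
k_v=\Big\lfloor\frac{n-1}{j_v-1}\Big\rfloor,\qquad k_{[a]}=b_a+2(2q-a)+1 .$$
We have $j_v+r_v\leq2q^2\leq k_v$ and $j_vk_v\geq n+1-j_v+k_v$. So (\ref{kv}) holds, and even $(j_v-1)k_v\leq n-1$.
Also $k_{[a]}\leq n/2+5q\leq n-1$.

For $X_0$ we take a nilpotent matrix such that $X_0^*=-X_0$ and $X_0$ has a Jordan block of size $n'\geq n-1$. To
obtain it, give $K[t]/(t^{n'})$ the form whose value at $g_1,g_2$ is the coefficient of $t^{n'-1}$ in
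$g_1(-t)g_2(t)$. This form is non-degenerate. It is symmetric for odd $n'$ and skew-symmetric for even $n'$, and
multiplication by $t$ is skew-adjoint. If $G=O(n)$ and $n$ is even, take $n'=n-1$ and add an orthogonal line on which
$X_0$ is zero. In the other cases take $n'=n$.

Step $({\bf i})$ remains valid. One first restricts to the Jordan block of size $n'$, and all the matrices
$1\otimes J$ which are used have size at most $n-1$.

In step $({\bf ii})$ multiply both $\Theta$ and $\Theta_0$ by $\prod(z_\alpha+z_\beta)$, where the product is over all
unordered pairs of distinct arrows of $\tilde Q$. Then (\ref{value}) still holds.

In step $({\bf iii})$ the traces may now contain $X^*$ and $Y_\alpha^*$. We have $X_0^*=-X_0$, so the invariants of $X$
without constant term still vanish at $X_0$. A trace in which all the matrices $Y_\alpha$ are starred can be rewritten
by the rule $\tr(w)=\tr(w^*)$. Suppose that a trace contains both starred and unstarred matrices $Y_\alpha$. On tensors
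$Y_\alpha=u_\alpha\otimes\xi_\alpha$ it then has a factor $(\xi_\alpha X_0^e,\xi_\beta)$ with $\alpha\neq\beta$, where
the brackets denote the form on $E^*$. Since $X_0$ is skew-adjoint, such a trace vanishes on the image of the operator
$z_\alpha+z_\beta$. Thus only the products $\pm T_\sigma(z^e)$ survive, and $\Psi$ vanishes on $R(K)_+^2$ as before.

In step $({\bf iv})$ the leading monomial of $\Theta_0$ in the variables $z_{a'}$ becomes $\prod_az_{a'}^{2(2q-a)}$,
which agrees with the new $k_{[a]}$. The polynomial $\Theta_1$ is multiplied by $\prod(z_a+z_b)$ over all unordered
pairs of distinct arrows of $Q$. So $\Psi(\theta\iota(\sigma))=\lambda f(\sigma)$, where $\lambda$ is the coefficient of
$\prod_v\zeta_v^{r_v}$ in
$$\prod_{v<v'}(\zeta_v^2-\zeta_{v'}^2)^{j_vj_{v'}}\prod_v(2\zeta_v)^{\binom{j_v}{2}} .$$
This is again the leading coefficient. It is a power of $2$, so it is non-zero in $K$. The proposition is proved.

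\medskip

Now let $c=1/(100C)$ as above and $5\leq p\leq2^{cn^{1/3}}$. The network from Proposition \ref{core} has at most
$n^{1/3}/100$ wires and at most as many triples. Add $\lfloor n^{1/3}/100\rfloor$ triples on new wires. The defect becomes
at least $2^{cn^{1/3}}$, and the quiver has at most $n^{1/3}/10$ arrows. Theorem \ref{osp} follows from Propositions
\ref{count} and \ref{transfer2} and Lemmas \ref{tors} and \ref{mu}.

\section{Concluding remarks}

Our theorems concern the numbers of generators and relations, and not their maximal degree. The additional generators
constructed for $GL(n)$ have degree less than $n^2/8$. Lopatin conjectured in \cite{lopnil} that for $p>n$ the nilpotency
degree of $N_{n,m}$ is the same as in characteristic zero, and Kuzmin's conjecture predicts the value $n(n+1)/2$. We do not
settle either conjecture. Theorem \ref{nil} shows, however, that the corresponding statement for the dimension of
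$N_{n,m}$ is false. It remains false if the condition $p>n$ is replaced by any subexponential lower bound on $p$.

We have not tried to optimize the constant $c$, and the construction says nothing about small $n$. It would be interesting
to find the least $n$ for which some prime $p>n$ is exceptional. The exponent $1/3$ in Theorem \ref{osp} comes only from
the factors $z_\alpha+z_\beta$ at the vertex $\infty$, and we do not know whether it can be replaced by $1$. We also do not
know whether the largest exceptional prime for $GL(n)$ grows faster than exponentially.

\end{document}
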